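\documentclass[a4paper,12pt,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\begin{document}
\title{A short proof of the extension theorem for functions of bounded
variation on uniform domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a complete metric space with a doubling measure and a $(1,1)$-Poincar\'e
inequality, a function of bounded variation on a bounded uniform domain has an
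extension with controlled norm and no variation on the boundary. Lahti
(2015, \cite{L}) deduced this from the Sobolev extension theorem of Bj\"orn and
Shanmugalingam (2007, \cite{BS}). We give a short direct proof, in which the
extension is an explicit series converging absolutely in the $\BV$ norm. The
proof needs no Whitney covering, no Poincar\'e inequality on the domain, and no
approximation by functions that are Lipschitz up to the boundary.
\end{abstract}

\blfootnote{2020 Mathematics Subject Classification. 46E36, 26B30, 30L99.

{\it Keywords\,}: bounded variation, extension operator, metric measure space,
uniform domain.}

\section{Introduction}

In Euclidean space, Sobolev functions can be extended from every uniform domain
by a theorem of Jones \cite{J}. Bj\"orn and Shanmugalingam \cite{BS} proved the
corresponding result for Newton-Sobolev functions on doubling metric spaces with
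a Poincar\'e inequality. Lahti \cite[Theorem 3.1]{L} then obtained an extension
theorem for functions of bounded variation, or $\BV$ functions, with the
additional conclusion that the variation measure of the extension does not
charge the boundary.

The proof in \cite{L} has two stages. The first is the work of \cite{BS}, which
uses a weighted Poincar\'e inequality on the closure of the domain $\Omega$, the
density of Lipschitz functions in $N^{1,1}(\Omega)$, and a Whitney-type
extension operator; see \cite[Remark 3.2]{L}. In the second, localized estimates
are extracted from the proofs in \cite{BS} and carried over to $\BV$ functions
by approximation. A general passage from Sobolev extensions to $\BV$ extensions
that do not charge the boundary has since been found by Garc\'{\i}a-Bravo and
Rajala \cite{GR} in $\mathbb R^n$, and by Caputo, Koivu and Rajala \cite{CKR}
for bounded open sets with null boundary in metric measure spaces. This route
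still requires the first stage. Murugan \cite{Mu} has a different proof of an
extension theorem for uniform domains in the setting of Dirichlet forms. It is
based on Whitney coverings of both the domain and its exterior.

In this note we replace both stages by one formula. At each dyadic scale we
cover $\Omega$ by balls $B$ of equal radius and take a partition of unity
$\varphi_B$. We put $f_B=u$ if $B$ lies deep inside $\Omega$, and otherwise we
let $f_B$ be a nearby average of $u$. Apart from finitely many initial terms,
the extension of $u$ is
\[
\sum \varphi_B\varphi_{B'}(f_{B'}-f_B),
\]
where the sum is over intersecting balls of consecutive scales. On $\Omega$ the
series telescopes. A term vanishes when both balls are deep, so each scale sees
only one layer of $\Omega$, and the series converges absolutely in $\BV$. Every
term is either Lipschitz or compactly supported in $\Omega$, and so the sum has
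no variation on $\partial\Omega$. Thus there is nothing to glue across the
boundary. The Poincar\'e inequality is used only on chains consisting of a fixed
number of balls of comparable size.

The ingredients have known sources. Replacing $u$ by interior averages, and
comparing these along short chains, goes back to Jones \cite{J}. Series of the
above form with numerical coefficients come from the work of Bonk, Saksman and
Soto \cite{BSS} on hyperbolic fillings. The closest construction is that of
Saksman and Soto \cite[Section 3]{SS}, who use such a series to extend Besov
functions from closed Ahlfors regular sets. What we add is the use of $u$
itself, rather than an average, as the coefficient of a deep ball. This gives
absolute convergence in $\BV$, and with it the statement about the boundary. No
result from the papers mentioned so far is used in the proof. The trace theorems
of \cite{L} are proved there independently of the extension theorem, and we do
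not discuss them.

\section{Preliminaries}

Here we fix the setting, which is that of \cite{L}, and list the standard facts
that we use.

Let $(X,d)$ be a complete metric space with a Borel regular outer measure $\mu$.
A ball $B=B(x,r)$ is open and comes with a specified center and radius, and
$aB:=B(x,ar)$. We assume that $0<\mu(2B)\le c_d\mu(B)<\infty$ for all balls. It
follows that closed bounded sets are compact, and that almost every point of a
measurable set is a point of density of that set \cite[Theorem 1.8]{H}. It also
follows that for each $M\ge1$ there is $C_M=C_M(c_d)$ such that
\[
\mu(B(x,r))\le C_M\,\mu(B(y,r/M))\qquad\text{whenever }d(x,y)\le Mr,
\]
and such that a ball of radius $Mr$ contains at most $C_M$ points with mutual
distances at least $r$.

Curves $\gamma\colon[0,\ell_\gamma]\to X$ are rectifiable and parametrized by
arc length. A Borel function $g\ge0$ is an upper gradient of a real-valued
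function $v$ in an open set $U$ if
$|v(\gamma(0))-v(\gamma(\ell_\gamma))|\le\int_\gamma g\,ds$ for all curves in
$U$. The mean value of $v$ on $B$ is denoted by $v_B$. We assume the
$(1,1)$-Poincar\'e inequality: there are $c_P>0$ and $\lambda\ge1$ such that
\[
\frac1{\mu(B)}\int_B|v-v_B|\,d\mu\le
\frac{c_Pr}{\mu(\lambda B)}\int_{\lambda B}g\,d\mu
\]
whenever $B$ is a ball of radius $r$ and $g$ is an upper gradient of
$v\in L^1_{\loc}(X)$.

For an open set $U$ and $v\in L^1_{\loc}(U)$, let
\[
\|Dv\|(U):=\inf\Big\{\liminf_{i\to\infty}\int_Ug_i\,d\mu\Big\},
\]
where the infimum is over locally Lipschitz functions $v_i\to v$ in
$L^1_{\loc}(U)$ and their upper gradients $g_i$ in $U$. The space $\BV(U)$
consists of the functions for which
$\|v\|_{\BV(U)}:=\|v\|_{L^1(U)}+\|Dv\|(U)$ is finite. For an arbitrary set $F$,
one defines $\|Dv\|(F)$ as the infimum over open sets containing $F$. If
$v\in\BV(U)$, then $\|Dv\|$ is a finite Borel measure on $U$
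\cite[Theorem 3.4]{Mir}.

We need three well-known consequences of the definition. First, if $B$ has
radius $r$ and $v\in\BV(2\lambda B)$, then
\begin{equation}\label{eq:poincare}
\int_B|v-v_B|\,d\mu\le c_Pr\,\|Dv\|(2\lambda B).
\end{equation}
To see this, redefine $v_i:=0$ and $g_i:=\infty$ outside $\overline{\lambda B}$,
apply the Poincar\'e inequality, and let $i\to\infty$.

Second, let $v\in\BV(U)$, and let $\varphi\colon X\to[0,1]$ be $L$-Lipschitz
with compact support in $U$. We always extend a product such as $\varphi v$ by
zero to $X$. By the product rule along curves,
$(g_i+L|v_i|)\chi_{\supp\varphi}$ is an upper gradient of $\varphi v_i$, and so
\begin{equation}\label{eq:leibniz}
\|D(\varphi v)\|(X)\le\|Dv\|(U)+L\int_U|v|\,d\mu.
\end{equation}

Third, if $\sum_j\|w_j\|_{\BV(X)}<\infty$, then $w:=\sum_jw_j$ converges in
$L^1(X)$ and almost everywhere, and
\begin{equation}\label{eq:series}
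\|Dw\|(F)\le\sum_j\|Dw_j\|(F)\qquad\text{for every }F\subset X.
\end{equation}
For open $F$ this holds because the variation is subadditive and lower
semicontinuous under $L^1$ convergence. For general $F$, use an open set
containing $F$ that nearly attains $\|Dw_j\|(F)$ for all $j\le n$, bound the
other terms by $\|Dw_j\|(X)$, and let $n\to\infty$.

Finally, given a domain $\Omega\subset X$, write
$\delta(x):=\dist(x,X\setminus\Omega)$. The domain is $A$-uniform, where
$A\ge1$, if any $x,y\in\Omega$ are joined by a curve $\gamma$ in $\Omega$ with
\begin{equation}\label{eq:uniform}
\ell_\gamma\le Ad(x,y)\quad\text{and}\quad
\delta(\gamma(t))\ge A^{-1}\min\{t,\ell_\gamma-t\}\ \text{ for all }t.
\end{equation}
We call such a curve uniform. The letter $C$ stands for constants that depend
only on $c_d$, $c_P$, $\lambda$ and $A$.

\section{The extension result}

Write $\Omega^T:=\{x\in X:\dist(x,\Omega)<T\}$.

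\begin{theorem}\label{thm:extension}
Suppose that $\Omega\subset X$ is a bounded $A$-uniform domain and that
$0<T<\diam(\Omega)$. There is a linear operator $E\colon\BV(\Omega)\to\BV(X)$
such that every $u\in\BV(\Omega)$ satisfies $Eu|_\Omega=u$,
$\supp(Eu)\subset\Omega^T$,
\[
\|Eu\|_{\BV(X)}\le C(1+T^{-1})\|u\|_{\BV(\Omega)},
\]
and $\|D(Eu)\|(\partial\Omega)=0$. Here $C=C(c_d,c_P,\lambda,A)$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 3.1]{L}, with the linearity of $E$ and the dependence on
$T$ made explicit. In the terminology of that paper, $\Omega$ is a strong $\BV$
extension domain. If $\Omega=X$ we can take $Eu=u$, so we assume that
$\Omega\ne X$.
\end{remark}

We begin by defining $E$. For $k\ge0$ let $r_k:=2^{-k}T$, choose a maximal
subset of $\Omega$ with mutual distances at least $r_k/3$, and let $\cB_k$ be
the finite family of balls of radius $r_k$ centered at its points. For
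$B=B(x,r_k)\in\cB_k$ set
\[
\psi_B:=\max\{0,\,2-3d(x,\cdot)/r_k\},\qquad
\varphi_B:=\frac{\psi_B}{\max\{1,\sum_{P\in\cB_k}\psi_P\}}.
\]
The balls of $\cB_k$ have overlap at most $C$, and
$\sum_{P\in\cB_k}\psi_P\ge1$ on $\Omega$ by maximality. Hence
$\varphi_B\colon X\to[0,1]$ is $C/r_k$-Lipschitz, it vanishes outside
$\frac23B$, and
\begin{equation}\label{eq:partition}
\sum_{B\in\cB_k}\varphi_B=1\qquad\text{on }\Omega.
\end{equation}

Call a ball $B(x,r)$ \emph{deep} if $\delta(x)\ge4\lambda r$. Each
$B=B(x,r)\in\cB_k$ contains a deep ball $B^*$ with radius between
$r/(16\lambda A)$ and $r$. Indeed, if $B$ is deep, we take $B^*:=B$. Otherwise,
since $r<\diam(\Omega)$, there is a uniform curve $\gamma$ from $x$ to a point
of $\Omega$ at distance more than $r/2$. Then $\delta(\gamma(r/4))\ge r/(4A)$,
and we take $B^*:=B(\gamma(r/4),r/(16\lambda A))$.

Given $u\in\BV(\Omega)$, define a function $f_B$ on $B$ by
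\[
f_B:=\begin{cases}
u&\text{if $B$ is deep},\\
\text{the constant }u_{B^*}&\text{otherwise}.
\end{cases}
\]
In both cases, the doubling property and \eqref{eq:poincare} give
\begin{equation}\label{eq:fB}
\begin{gathered}
\int_B|f_B|\,d\mu\le C\int_{B^*}|u|\,d\mu,\qquad
\|Df_B\|(B)\le\|Du\|(B^*),\\
\int_B|f_B-u_{B^*}|\,d\mu\le c_Pr\,\|Du\|(2\lambda B^*).
\end{gathered}
\end{equation}
For $B\in\cB_k$ and $B'\in\cB_{k+1}$, let
\[
w_{B,B'}:=\varphi_B\varphi_{B'}(f_{B'}-f_B),
\]
which is zero outside $B\cap B'$. The extension, clearly linear in $u$, is
\begin{equation}\label{eq:E}
Eu:=\sum_{B\in\cB_0}\varphi_Bf_B
+\sum_{k=0}^\infty\ \sum_{B\in\cB_k}\ \sum_{B'\in\cB_{k+1}}w_{B,B'}.
\end{equation}

The following lemma estimates a single term. Put $K:=64\lambda A^2$, and for
$B=B(x,r)$ let
\[
U_B:=\{y\in B(x,Kr):\ \delta(y)>r/K\}\subset\Omega.
\]

\begin{lemma}\label{lem:term}
If $B\in\cB_k$ and $B'\in\cB_{k+1}$ intersect, then
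\[
\|w_{B,B'}\|_{\BV(X)}\le C\|u\|_{\BV(U_B)}.
\]
\end{lemma}

\begin{proof}
Write $B=B(x,r)$ and $s:=r/K$. The centers of $B^*$ and $(B')^*$ are less than
$3r$ apart, and $\delta\ge r/(8A)$ at both of them. Let $\gamma$ be a uniform
curve from the first center to the second. Then $\ell_\gamma\le3Ar$, and with
$m:=\min\{t,\ell_\gamma-t\}$ we get from \eqref{eq:uniform}
\[
\delta(\gamma(t))\ge\max\Big\{\frac r{8A}-m,\ \frac mA\Big\}
\ge\frac r{16A^2}=4\lambda s.
\]
Let $n:=\lceil6AK\rceil$ and $y_j:=\gamma(j\ell_\gamma/n)$, so that
$d(y_{j-1},y_j)\le s/2$. Set
\[
P_0:=B^*,\qquad P_j:=B(y_j,s)\quad(0<j<n),\qquad P_n:=(B')^*.
\]
Each $P_j$ is a deep ball with center $y_j$ and radius in $[s,r]$. The points of
$2\lambda P_j$ therefore satisfy $\delta>s$, and their distance to $x$ is less
than $r+3Ar+2\lambda r\le Kr$. Thus $2\lambda P_j\subset U_B$.

Since $P_{j-1}\cap P_j\supset B(y_j,s/2)$, we have
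$\mu(B)\le C\mu(P_{j-1}\cap P_j)$. By \eqref{eq:poincare},
\begin{align*}
\mu(B)\,|u_{B^*}-u_{(B')^*}|
&\le C\sum_{j=1}^n\int_{P_{j-1}\cap P_j}
\big(|u-u_{P_{j-1}}|+|u-u_{P_j}|\big)\,d\mu\\
&\le Cr\,\|Du\|(U_B).
\end{align*}
Together with the last inequality of \eqref{eq:fB} for $B$ and $B'$, this gives
\[
\int_{B\cap B'}|f_{B'}-f_B|\,d\mu\le Cr\,\|Du\|(U_B).
\]
The first two inequalities of \eqref{eq:fB} give
\[
\|f_{B'}-f_B\|_{\BV(B\cap B')}\le C\|u\|_{\BV(U_B)}.
\]
The function $\varphi_B\varphi_{B'}$ is $C/r$-Lipschitz, takes values in
$[0,1]$, and has compact support in $B\cap B'$. The lemma now follows from
\eqref{eq:leibniz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
We first prove that \eqref{eq:E} converges absolutely. Suppose that
$B\in\cB_k$ is deep and meets $B'\in\cB_{k+1}$. At the center of $B'$ we have
$\delta\ge4\lambda r_k-\frac32r_k\ge4\lambda r_{k+1}$. So $B'$ is deep as well,
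and $w_{B,B'}=0$. If instead $B\in\cB_k$ is not deep, then every $y\in U_B$
satisfies
\[
r_k/K<\delta(y)<(K+4\lambda)r_k.
\]
For a given $y$ this allows at most $C$ values of $k$, and for each $k$ there
are at most $C$ balls $B\in\cB_k$ with $y\in KB$. Hence the sets $U_B$, taken
over the non-deep balls of all generations, have overlap at most $C$. Each
$B\in\cB_k$ meets at most $C$ balls of $\cB_{k+1}$, so Lemma \ref{lem:term}
yields
\[
\sum_{k,B,B'}\|w_{B,B'}\|_{\BV(X)}
\le C\sum_{k=0}^\infty\ \sum_{\substack{B\in\cB_k\\ \text{not deep}}}
\|u\|_{\BV(U_B)}\le C\|u\|_{\BV(\Omega)}.
\]
For the initial terms, \eqref{eq:leibniz}, \eqref{eq:fB} and the bounded overlap
of $\cB_0$ give
\begin{align*}
\sum_{B\in\cB_0}\|\varphi_Bf_B\|_{\BV(X)}
&\le C(1+T^{-1})\sum_{B\in\cB_0}\|u\|_{\BV(B^*)}\\
&\le C(1+T^{-1})\|u\|_{\BV(\Omega)}.
\end{align*}
By \eqref{eq:series}, $Eu$ belongs to $\BV(X)$ and satisfies the stated bound.
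All terms vanish outside the closed set $\{\dist(\cdot,\Omega)\le2T/3\}$, so
$\supp(Eu)\subset\Omega^T$.

Next we check that $Eu=u$ on $\Omega$. Let
$v_k:=\sum_{B\in\cB_k}\varphi_Bf_B$. By \eqref{eq:partition},
\[
\sum_{B\in\cB_k}\ \sum_{B'\in\cB_{k+1}}w_{B,B'}=v_{k+1}-v_k
\qquad\text{on }\Omega,
\]
and so $Eu=\lim_{k\to\infty}v_k$ there. If $y\in\Omega$ and $k$ is so large that
$\delta(y)\ge(4\lambda+1)r_k$, then every ball of $\cB_k$ containing $y$ is
deep, and $v_k(y)=u(y)$.

It remains to consider the boundary. For every $k$, a point $z\in\partial\Omega$
lies in some $B\in\cB_k$. Then $B^*\subset B(z,2r_k)\setminus\partial\Omega$ and
$\mu(B(z,2r_k))\le C\mu(B^*)$. Thus no point of $\partial\Omega$ is a point of
density of $\partial\Omega$, and $\mu(\partial\Omega)=0$. Now let $w$ be any
term of \eqref{eq:E}. If one of the balls indexing $w$ is deep, then $w$ has
compact support in $\Omega$, and $\|Dw\|(\partial\Omega)=0$. Otherwise $w$ is a
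constant multiple of $\varphi_B$ or of $\varphi_B\varphi_{B'}$. It is then
$L$-Lipschitz on $X$ for some $L$, and
$\|Dw\|(\partial\Omega)\le L\mu(\partial\Omega)=0$. By \eqref{eq:series} we
conclude that $\|D(Eu)\|(\partial\Omega)=0$.
\end{proof}

\end{document}
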